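\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp relaxation estimates for stable processes with partial resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G52, 60J35, 60J65, 82C31}
\keywords{partial resetting, stable process, transition density, rate of convergence, relaxation front}

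\begin{document}

\begin{abstract}
Let $p$ be the transition density, and $\rho$ the stationary density, of a non-degenerate strictly $\alpha$-stable process in $\RR^d$ whose position is multiplied by $c\in(0,1)$ at Poisson times. For every such process we bound $1-p(t;0,y)/\rho(y)$ from both sides, for all $y$ with $\rho(y)>0$. This determines the largest space-time region in which the quotient tends to one.

The convergence is uniform in $y$ if and only if $\alpha<1$ or the L\'evy measure charges every open half-space. Its exact rate is then $e^{-(1-c^\alpha)t}$. In all other cases there is a front moving at constant speed, whose shape we identify. For Brownian motion we find one asymptotic formula for $p(t;0,y)$ valid in all of $\RR^d$, and we prove a conjecture of Grzywny, Palmowski, Szczypkowski and Trojan with an exponentially small error in place of $\calO(t^{-1})$.
\end{abstract}

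\maketitle

\section{Introduction}

This article concerns the long-time behavior of the transition density $p(t;x,y)$ of the solution to
\[
{\rm d}X_t=(c-1)X_{t-}\ud N_t+{\rm d}Y_t .
\]
Throughout, $c\in(0,1)$ is fixed, $\bY$ is a strictly $\alpha$-stable process in $\RR^d$, $\alpha\in(0,2]$, such that $Y_u$ has a density $g_u$, and $\mathbf N$ is an independent Poisson process of unit rate. Such partial resetting appears in models of congestion control and of random search, see \cite{GPST,DB1} and the references there. We put $m=c^\alpha$ and $(a;m)_n=\prod_{0\le j<n}(1-am^j)$ for $0\le n\le\infty$.

Grzywny, Palmowski, Szczypkowski and Trojan \cite{GPST} proved that, as $t\to\infty$, $p(t;x,y)$ tends to
\[
\rho(y)=\int_0^\infty g_u(y)\mu(u)\ud u,
\]
where
\begin{equation}\label{eq:mu}
\mu(u)=\frac1{(m;m)_\infty}\sum_{j=0}^\infty a_je^{-m^{-j}u},
\qquad a_j=(-1)^j\frac{m^{j(j-1)/2}}{(m;m)_j}.
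\end{equation}
They asked for the largest space-time region in which $p/\rho\to1$ uniformly. For $\alpha<2$ they obtained limits as $t,|y|\to\infty$, without a rate, for isotropic processes, cylindrical processes and subordinators. For Brownian motion they showed that
\begin{equation}\label{eq:old}
p(t;0,y)=\rho(y)\big(1+\calO(t^{-1})\big)
\qquad\text{if}\quad m^2+\delta\le\frac{|y|^2}{4t^2}\le1-\delta,
\end{equation}
and conjectured that the lower restriction on $|y|$ can be dropped. They also found different asymptotics for $|y|^2/(4t^2)\ge1+\delta$.

Our first theorem identifies the largest region for every $\bY$. For $y$ in $\calS=\{\rho>0\}$ and $\beta\in(0,1)$, let
\[
\pi_y({\rm d}u)=\frac{g_u(y)\mu(u)}{\rho(y)}\ud u,
\qquad
\calE_\beta(t,y)=\int_0^\infty e^{-(1-\beta)(t-u)_+}\,\pi_y({\rm d}u).
\]
Since $\pi_y$ is a probability measure, $e^{-(1-\beta)t}\le\calE_\beta\le1$. We call $\bY$ \emph{two-sided} if $\alpha<2$ and its L\'evy measure charges $\{z:\sprod\theta z>0\}$ for each $\theta\ne0$. This is the case for all symmetric processes with $\alpha<2$, and whenever $\alpha=1$.

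\begin{main}\label{thm:A}
There are $C,t_0>0$ such that for all $t\ge t_0$ and $y\in\calS$,
\begin{equation}\label{eq:A1}
C^{-1}\calE_m(t,y)-Ce^{-(1-m)t}\le1-\frac{p(t;0,y)}{\rho(y)}\le C\calE_m(t,y).
\end{equation}
If $t_n\to\infty$ and $y_n\in\calS$, then $p(t_n;0,y_n)/\rho(y_n)\to1$ if and only if
\begin{equation}\label{eq:A2}
\int_{t_n}^\infty e^{-u}g_u(y_n)\ud u=o\big(\rho(y_n)\big).
\end{equation}
Suppose in addition that $\alpha>1$ or $\bY$ is two-sided. Then $\calS=\RR^d$, and for each $R>0$,
\begin{equation}\label{eq:A3}
|p(t;x,y)-p(t;0,y)|\le C_R|x|\,\calE_c(t,y)\rho(y),\qquad t\ge1,\ |x|\le R,\ y\in\RR^d.
\end{equation}
In this case \eqref{eq:A2} implies that $p(t_n;x,y_n)/\rho(y_n)\to1$ uniformly in $|x|\le R$.
\end{main}

As in \cite{GPST}, we write $p(t;0,y)=\int g_u(y)\mu_t({\rm d}u)$. There the measures $\mu_t$ are studied through their moments and through a formula for the density on $[mt,t]$, which is the origin of the lower restriction in \eqref{eq:old}. The main step here is Theorem \ref{thm:mu}. It gives the density of $\mu_t$ on all of $(0,t)$ with \emph{relative} error $\calO(e^{-(1-m)t})$. The delicate part is $u\to0$, where $\mu(u)$ vanishes faster than any power.

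For a large class of processes the region is the whole of $\calS$.

\begin{main}\label{thm:B}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\sup_{y\in\calS}|p(t;0,y)/\rho(y)-1|\to0$ as $t\to\infty$;
\item[(ii)] $\sup_{y\in\calS}|p(t;0,y)/\rho(y)-1|\approx e^{-(1-m)t}$ for large $t$;
\item[(iii)] $\alpha<1$, or $\bY$ is two-sided.
\end{enumerate}
If $\bY$ is two-sided, then for each fixed $x\in\RR^d$ and all large $t$,
\[
\sup_{y\in\RR^d}\bigg|\frac{p(t;x,y)}{\rho(y)}-1\bigg|\approx e^{-(1-m)t}+|x|e^{-(1-c)t}.
\]
\end{main}

No regularity or symmetry of the spectral measure is assumed. In the isotropic case we also get an exponential rate in the range $|x|\le\kappa|y|$ considered in \cite{GPST}, without requiring $|y|\to\infty$, see Remark \ref{rem:iso}.

When (iii) fails, relaxation takes place behind a front. For $\alpha>1$ let
\[
\Lambda(\theta)=\log\EE e^{\sprod\theta{Y_1}}\in[0,\infty],
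\qquad
\tau(y)=\frac1\alpha\max\big\{\sprod\theta y:\Lambda(\theta)\le1\big\}.
\]

\begin{main}\label{thm:C}
Let $\alpha\in(1,2]$, $\delta\in(0,1)$ and $R>0$. There is $\gamma>0$ such that, as $t\to\infty$, uniformly in $|x|\le R$ and $|y|\le Rt$,
\[
\frac{p(t;x,y)}{\rho(y)}=
\begin{cases}
1+\calO(e^{-\gamma t})&\text{if }\tau(y)\le(1-\delta)t,\\
\calO(e^{-\gamma t})&\text{if }\tau(y)\ge(1+\delta)t.
\end{cases}
\]
\end{main}

For example, a spectrally negative process on $\RR$ with $\Lambda(\theta)=\theta^\alpha$, $\theta\ge0$, has a front at $y=\alpha t$. Thus the phase transition, which is absent for isotropic L\'evy flights \cite{GPST,DB2}, does occur for some pure jump processes.

For Brownian motion the description is complete. Let $\Phi$ be the standard normal distribution function. Put $\Xi(v)=1$ for $v\le1$, and
\[
\Xi(v)=\frac{2v^{(d+3)/2}}{1+v}\,\frac{(m;m)_\infty}{(mv^{-2};m)_\infty}\qquad\text{for }v\ge1.
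\]

\begin{main}\label{thm:D}
Let $g_u(y)=(4\pi u)^{-d/2}e^{-|y|^2/(4u)}$. Then, as $t\to\infty$, uniformly in $y\in\RR^d$,
\begin{equation}\label{eq:D1}
p(t;0,y)=\rho(y)\,\Phi\bigg(\frac{2t-|y|}{\sqrt{2t}}\bigg)\,\Xi\bigg(\frac{|y|}{2t}\bigg)\big(1+\calO(t^{-1/2})\big).
\end{equation}
For each $R>0$, uniformly in $|x|\le R$ and $y\in\RR^d$,
\begin{equation}\label{eq:D2}
\frac{p(t;x,y)}{\rho(y)}=\Phi\bigg(\frac{2t-|y|}{\sqrt{2t}}\bigg)+\calO(t^{-1/2}).
\end{equation}
Moreover, for large $t$ and all $|y|\le2t$,
\begin{equation}\label{eq:D3}
\bigg|\frac{p(t;0,y)}{\rho(y)}-1\bigg|+e^{-(1-m)t}
\approx e^{-(1-m)t+(1-c)|y|}\,\Phi\bigg(\frac{2ct-|y|}{\sqrt{2t}}\bigg)+\Phi\bigg(\frac{|y|-2t}{\sqrt{2t}}\bigg).
\end{equation}
\end{main}

By \eqref{eq:D2}, the quotient tends to one exactly when $(2t-|y|)/\sqrt t\to+\infty$. Using $\Phi(-s)\le e^{-s^2/2}$, $s\ge0$, in \eqref{eq:D3}, we get
\[
\frac{p(t;0,y)}{\rho(y)}=1+\calO\bigg(\exp\Big\{-t\Big(1-\max\Big\{c,\frac{|y|}{2t}\Big\}\Big)^2\Big\}\bigg),\qquad|y|\le2t.
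\]
This proves the conjecture from \cite{GPST}. Estimate \eqref{eq:D3} also shows a second transition, in the rate of convergence, at $|y|=2ct$. For $|y|\ge(2+\delta)t$, formula \eqref{eq:D1} has the same leading term as the one in \cite{GPST}, where the error term in that region is smaller.

For total resetting ($c=0$) a renewal formula for $p$ is available. In that setting the Brownian front and its error function profile go back to Majumdar, Sabhapandit and Schehr \cite{MSS}. Recently Budnik, Grzywny and Sztonyk \cite{BGS} proved asymptotics behind, on and beyond that front, and treated several other L\'evy processes, again for $c=0$. For $c>0$, the Brownian transition is discussed at the level of large deviations in \cite{DB2}. Stationary laws for more general reset maps are studied in \cite{PV}.

Section \ref{sec:2} deals with the measures $\mu_t$. Theorem \ref{thm:A} is proved in Section \ref{sec:3}, and Theorems \ref{thm:B}--\ref{thm:D} in Section \ref{sec:4}. Appendix \ref{app:A} contains the auxiliary bounds for $g_u$, and Appendix \ref{app:B} says what is not covered.

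\subsection*{Notation}
Constants may depend on $\bY$, on $c$ and on parameters fixed in a statement, and may change from line to line. The relation $f\approx h$ means that $f/h$ lies between two positive constants. We use $\wedge$ and $\vee$ for minimum and maximum, $s_+=s\vee0$, and $B_r(x)$ for open balls. Statements about the density of $\mu_t$ hold almost everywhere.

\section{Densities of the measures $\mu_t$}\label{sec:2}

Let
\[
A_t=\int_0^tm^{N_s}\ud s,\qquad 0<t\le\infty .
\]
We have $X_t=c^{N_t}x+\int_0^tc^{N_t-N_s}\ud Y_s$. Given $\mathbf N$, strict stability shows that the integral has the law of $\bY$ at time $\int_0^tm^{N_t-N_s}\ud s$. Reversing $\mathbf N$ on $[0,t]$, we obtain
\begin{equation}\label{eq:rep}
p(t;x,y)=\EE\,g_{A_t}\big(y-c^{N_t}x\big).
\end{equation}
The right-hand side is continuous in $y$ because $A_t\ge tm^{N_t}$. This is a probabilistic form of the spline representation in \cite{GPST}. The law $\mu_t$ of $A_t$ consists of an atom of mass $e^{-t}$ at $t$ and a density $\mu_t(u)$ on $(0,t)$.

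We have $A_\infty=\sum_{j\ge0}m^jE_j$ with independent standard exponential variables $E_j$, and the density of $A_\infty$ is \eqref{eq:mu}, see \cite{BBY}. Separating $E_0$ gives
\begin{equation}\label{eq:omega}
\omega(u):=(m;m)_\infty e^u\mu(u)=(m;m)_\infty\,\EE\big[e^{mA_\infty};\,mA_\infty<u\big].
\end{equation}
Hence $\omega$ is positive and nondecreasing. By \eqref{eq:mu} and the bound $\PP(A_\infty<u)\le\prod_{j<k}\PP(m^jE_j<u)$,
\begin{equation}\label{eq:omega2}
0\le1-\omega(u)\le C/u,\qquad \mu(u)\le C_k(u\wedge1)^ke^{-u}\quad\text{for every }k\ge0.
\end{equation}
Finally, for $z>0$ the weight $e^{(1-z)t}z^{N_t}$ changes the rate of $\mathbf N$ on $[0,t]$ to $z$. Therefore
\begin{equation}\label{eq:tilt}
\EE\big[z^{N_t}F(A_t)\big]=e^{-(1-z)t}\,\EE F(A_{zt}/z)
=e^{-t}F(t)+ze^{-(1-z)t}\int_0^tF(u)\mu_{zt}(zu)\ud u.
\end{equation}

\subsection{A series for $\mu_t$}
For $j\ge0$ let
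\[
G_j(s)=\EE\,(m^{N_s+2-j};m)_\infty\quad\text{for }s>0,\qquad G_j(s)=0\quad\text{for }s\le0,
\]
and write $G=G_0$. For every integer $k$ we have $0\le1-(m^k;m)_\infty\le m^k/(1-m)$, the product being zero if $k\le0$. For $k\ge1$ we also have $1-(m^k;m)_\infty\ge m^k$. Since $\EE m^{N_s}=e^{-(1-m)s}$, it follows that for all $s\in\RR$,
\begin{equation}\label{eq:G}
0\le1-G_j(s)\le\frac{m^{-j}}{1-m}e^{-(1-m)s},\qquad 1-G(s)\approx e^{-(1-m)s_+}.
\end{equation}
Moreover, $G_j\ge0$, and $G\ge(m^2;m)_\infty$ on $(0,\infty)$.

\begin{lemma}\label{lem:series}
For $0<u<t$,
\[
\mu_t(u)=\frac1{(m;m)_\infty}\sum_{j=0}^\infty a_je^{-m^{-j}u}G_j(t-m^{-j}u).
\]
\end{lemma}

\begin{proof}
Given $N_t=n\ge1$, we have $A_t=t\sum_{j=0}^nm^jD_j$, where $(D_j)$ is uniform on the standard simplex. By the Curry--Schoenberg formula \cite{CS}, for distinct $b_j$ the density of $\sum b_jD_j$ at $v$ is $n\sum_j(b_j-v)_+^{n-1}/\prod_{i\ne j}(b_j-b_i)$. Here $s_+^0$ is the indicator of $s>0$. In our case
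\[
\prod_{0\le i\le n,\ i\ne j}(m^j-m^i)=(-1)^jm^{j(j-1)/2+j(n-j)}(m;m)_j(m;m)_{n-j}.
\]
Thus $\PP(A_t\in{\rm d}u,\,N_t=n)$ has the density
\[
e^{-t}\sum_{j=0}^na_j\frac{(t-m^{-j}u)_+^{n-1}}{(n-1)!}\,\frac{(m^{n+1-j};m)_\infty}{(m;m)_\infty}.
\]
The terms with $j>n$ vanish and may be added. Summing over $n\ge1$ gives the claim, since the double series converges absolutely.
\end{proof}

\subsection{Behavior near zero}
Because of cancellations, the series does not control $\mu_t(u)/\mu(u)$ for small $u$. We first compare distribution functions.

\begin{lemma}\label{lem:cdf}
For each $t_1>0$ there is $C$ such that $\PP(A_t<u)\le C\,\PP(A_\infty<u)$ for all $t\ge t_1$ and $u>0$.
\end{lemma}

\begin{proof}
For $h>0$,
\begin{equation}\label{eq:small}
\PP(A_\infty\le h)\ge\prod_{j\ge0}\PP\big(E_j\le h(1-\sqrt m)m^{-j/2}\big)\ge e^{-C(1+\log^2h)}.
\end{equation}
Fix $u$ and let $Q(t)=\PP(A_t<u)$, a nonincreasing function of $t$. Given $t$, put $h=t/4$. Let $\mathbf N'$ be $\mathbf N$ with its piece on $[2h,4h]$ run at double speed, so that this piece occupies $[2h,3h]$. The functional $A_\infty$ evaluated at $\mathbf N'$ is
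\[
A'_\infty=A_t-\tfrac12(A_t-A_{t/2})+m^{N_t}\widetilde A\le A_t+m^{N_t}(\widetilde A-h),
\]
where $\widetilde A$ is a copy of $A_\infty$ independent of $(N_s:s\le t)$. The law of $\mathbf N'$ has the density $L=e^{-h}2^{N_{3h}-N_{2h}}$ with respect to that of $\mathbf N$. The variable $L$ is independent of $A_{t/2}$, and $\EE L^2=e^h$. By the Cauchy--Schwarz inequality,
\[
Q(t)\,\PP(A_\infty\le h)\le\PP(A'_\infty<u)=\EE[L;A_\infty<u]\le e^{h/2}Q(t/2)^{1/2}Q(\infty)^{1/2}.
\]
So $\ell(t)=\log(Q(t)/Q(\infty))$ satisfies
\[
\ell(t)\le t/8+C\big(1+\log^2(t/4)\big)+\tfrac12\ell(t/2).
\]
We iterate this from $t=t_1$. The remainder $2^{-n}\ell(2^{-n}t_1)\le-2^{-n}\log Q(\infty)$ tends to zero. Hence $\ell(t_1)$ is bounded by a convergent series that does not depend on $u$.
\end{proof}

\begin{proposition}\label{prop:dom}
For each $t_1>0$ there is $C$ such that $\mu_t(u)\le C\mu(u)$ for $t\ge t_1$ and $0<u<t$.
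\end{proposition}

\begin{proof}
For $u\ge1$, Lemma \ref{lem:series} gives $\mu_t(u)\le Ce^{-u}\le C\mu(u)$. Let $u<1$. If the first jump of $\mathbf N$ occurs at $s<t$, then $A_t=s+m\widetilde A_{t-s}$, where $(\widetilde A_s)$ is an independent copy of $(A_s)$. The map $s\mapsto s+m\widetilde A_{t-s}$ starts at $m\widetilde A_t$ and has slope at least $1-m$. The density of the jump time is at most one. Therefore, by Lemma \ref{lem:cdf} and \eqref{eq:omega},
\[
\mu_t(u)\le\frac{\PP(mA_t<u)}{1-m}\le C\,\PP(mA_\infty<u)\le Ce^u\mu(u).\qedhere
\]
\end{proof}

Combining this with \eqref{eq:omega2} and \eqref{eq:tilt}, for $z\in(0,1]$, $k\ge0$, $t\ge1$ and $F\ge0$ we get
\begin{equation}\label{eq:weight}
\EE\big[z^{N_t}(A_t\wedge1)^{-k}F(A_t)\big]\le e^{-t}F(t)+C_{k,z}\,e^{-(1-z)t}\int_0^tF(u)e^{-zu}\ud u.
\end{equation}

\subsection{Comparison of $\mu_t$ with $\mu$}
The following identity turns the upper bound into a rate of convergence.

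\begin{lemma}\label{lem:id}
For $0<u<mt$,
\[
\mu_t(u)-\mu(u)=me^{-(1-m)t}\mu_{mt}(mu)+m\int_t^\infty e^{-(1-m)s}\big(\mu_{ms}(u)-\mu_{ms}(mu)\big)\ud s.
\]
\end{lemma}

\begin{proof}
For $\Re\zeta\ge0$ let $f(t,\zeta)=\EE e^{-\zeta A_t}$ and $h(t)=\EE[m^{N_t}e^{-\zeta A_t}]$. By the definition of $A_t$ and \eqref{eq:tilt},
\begin{equation}\label{eq:f}
\partial_tf(t,\zeta)=-\zeta h(t),\qquad h(t)=e^{-(1-m)t}f(mt,\zeta/m).
\end{equation}
Conditioning on the first jump gives $\partial_tf(t,\zeta)=-(1+\zeta)f(t,\zeta)+f(t,m\zeta)$. Applying this at $(mt,\zeta/m)$, we find
\[
h'(t)=-(1+\zeta)h(t)+me^{-(1-m)t}f(mt,\zeta).
\]
Hence $\partial_t(f-h)=h-me^{-(1-m)t}f(mt,\zeta)$, and so
\[
f(t,\zeta)-f(\infty,\zeta)=h(t)+\int_t^\infty\big(me^{-(1-m)s}f(ms,\zeta)-h(s)\big)\ud s.
\]
Both sides are Laplace transforms of finite signed measures, which must therefore agree. We restrict them to $(0,mt)$, where none of the atoms contributes, and use \eqref{eq:tilt}.
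\end{proof}

\begin{theorem}\label{thm:mu}
Uniformly in $t\ge1$ and $0<u<t$,
\[
\mu_t(u)=\mu(u)\,G(t-u)\big(1+\calO(e^{-(1-m)t})\big).
\]
Consequently, for all $y\in\RR^d$,
\begin{equation}\label{eq:master}
p(t;0,y)=e^{-t}g_t(y)+\big(1+\calO(e^{-(1-m)t})\big)\int_0^tG(t-u)g_u(y)\mu(u)\ud u.
\end{equation}
The implied constants depend only on $m$.
\end{theorem}

\begin{proof}
Since $G$ is bounded below on $(0,\infty)$, it suffices to show that
\[
|\mu_t(u)-\mu(u)G(t-u)|\le Ce^{-(1-m)t}\mu(u).
\]
Let $u\ge m$. We subtract $G(t-u)$ times \eqref{eq:mu} from the series in Lemma \ref{lem:series}. The terms with $j=0$ cancel. For $j\ge1$, by \eqref{eq:G},
\[
e^{-m^{-j}u}\big|G_j(t-m^{-j}u)-G(t-u)\big|\le\frac{2m^{-j}}{1-m}e^{-(1-m)t}e^{-m^{1-j}u}\le\frac{2m^{-j}}{1-m}e^{-(1-m)t}e^{-u}.
\]
As $\sum|a_j|m^{-j}<\infty$ and $e^{-u}\le C\mu(u)$, the bound follows.

Let $u<m$. Then $\mu(mu)\le e\mu(u)$, because $\omega$ is nondecreasing. Lemma \ref{lem:id} and Proposition \ref{prop:dom} give $|\mu_t(u)-\mu(u)|\le Ce^{-(1-m)t}\mu(u)$, while $1-G(t-u)\le Ce^{-(1-m)t}$. Finally, \eqref{eq:master} follows from \eqref{eq:rep}.
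\end{proof}

\begin{remark}
The measure $\mu_t$ is the law at time $t$ of the TCP process with constant jump rate, started at zero. For that process with $m=1/2$, the same exponent is known in total variation, see \cite{TCP}. Theorem \ref{thm:mu} is a pointwise, relative counterpart.
\end{remark}

\section{Relaxation of stable processes with resetting}\label{sec:3}

By Lemmas \ref{lem:LY} and \ref{lem:two}, there are $C,K>0$ such that for $0<u\le v$, everywhere in $\RR^d$,
\begin{align}
g_v&\le C(v/u)^Kg_u&&\text{if $\alpha<1$ or $\bY$ is two-sided},\label{eq:up}\\
g_u&\le C(v/u)^Kg_v&&\text{if $\alpha>1$ or $\bY$ is two-sided}.\label{eq:down}
\end{align}
For $\alpha>1$, inequality \eqref{eq:down} holds with $C=1$.

Suppose that $\alpha<1$ or $\bY$ is two-sided. Integrating \eqref{eq:up} against $\mu(u)$ over $[1/2,1]$ gives $g_v\le Cv^K\rho$ for $v\ge1$. Hence, for $t\ge1$ and $y\in\calS$,
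\begin{equation}\label{eq:heavy}
\frac{e^{-t}g_t(y)}{\rho(y)}\le Ce^{-(1-m)t},
\qquad
\calE_\beta(t,y)\le e^{-(1-\beta)t}\Big(e+C\int_1^\infty v^Ke^{-\beta v}\ud v\Big)=C_\beta e^{-(1-\beta)t}.
\end{equation}

\subsection{Dependence on the starting point}

\begin{proposition}\label{prop:x}
Let $\alpha>1$ or let $\bY$ be two-sided, and let $R>0$. Then for $t\ge1$, $|x|\le R$ and $y\in\RR^d$,
\[
|p(t;x,y)-p(t;0,y)|\le C|x|\int_1^{t+2}e^{-(1-c)(t-u)}g_u(y)\mu(u)\ud u.
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:two} and \ref{lem:pos}, $g_1$ is positive everywhere. Since $g_2(y)=\EE g_1(y-Y_1)$, Lemma \ref{lem:local} shows that for $|h|\le R$,
\[
|g_1(y-h)-g_1(y)|\le C|h|\,\PP(|Y_1-y|\le R_0+R)\le C|h|g_2(y).
\]
Let $u>0$ and $s=u\wedge1$. We rescale this inequality to time $s$, convolve it with the law of $Y_{u-s}$, and apply \eqref{eq:down}. For $|h|\le Rs^{1/\alpha}$ we obtain
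\[
|g_u(y-h)-g_u(y)|\le C|h|s^{-1/\alpha}g_{u+s}(y)\le C|h|s^{-K-1/\alpha}g_{u+1}(y).
\]
We may take $u=A_t$ and $h=c^{N_t}x$, because $A_t\wedge1\ge m^{N_t}$. By \eqref{eq:rep} and \eqref{eq:weight},
\[
|p(t;x,y)-p(t;0,y)|\le C|x|\Big(e^{-t}g_{t+1}(y)+e^{-(1-c)t}\int_0^te^{-cu}g_{u+1}(y)\ud u\Big).
\]
To finish, note that $g_{t+1}\le C\int_{t+1}^{t+2}g_u\ud u$ by \eqref{eq:down}, and that $\mu(u)\approx e^{-u}$ for $u\ge1$.
\end{proof}

\subsection{The region of convergence}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $J=\int_0^\infty(1-G(t-u))\,\pi_y({\rm d}u)$. By \eqref{eq:G} we have $J\approx\calE_m(t,y)$, and by \eqref{eq:master},
\begin{equation}\label{eq:J}
1-\frac{p(t;0,y)}{\rho(y)}=J-\frac{e^{-t}g_t(y)}{\rho(y)}+\calO(e^{-(1-m)t}).
\end{equation}
This gives the upper bound in \eqref{eq:A1}. If $\alpha\le1$, the lower bound follows from \eqref{eq:heavy}. If $\alpha>1$, then \eqref{eq:down} with $C=1$ yields
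\[
J\ge\pi_y([t,\infty))\ge\frac{e^{-t}g_t(y)}{\rho(y)}\cdot\frac{\omega(t)}{(m;m)_\infty}\int_0^\infty(1+s/t)^{-K}e^{-s}\ud s.
\]
The factor after the dot tends to $1/(m;m)_\infty>1$. So there is $\eta<1$ such that $e^{-t}g_t(y)/\rho(y)\le\eta J$ for all large $t$ and all $y$. By \eqref{eq:J}, this completes the proof of \eqref{eq:A1}.

Thus $p(t_n;0,y_n)/\rho(y_n)\to1$ if and only if $\calE_m(t_n,y_n)\to0$. Condition \eqref{eq:A2} says that $\pi_{y_n}([t_n,\infty))\to0$. We claim that, for each $\beta\in(0,1)$, it is equivalent to $\calE_\beta(t_n,y_n)\to0$. For any $L>0$,
\[
\pi_y([t,\infty))\le\calE_\beta(t,y)\le e^{-(1-\beta)L}+\pi_y([t-L,\infty)).
\]
If $\alpha\le1$, both conditions always hold, by \eqref{eq:heavy}. If $\alpha>1$ and $u\ge1$, then $g_u\le(1+L)^Kg_{u+L}$ and $\mu(u)\le e^L\mu(u+L)$. Hence $\pi_y([t-L,\infty))\le C_L\pi_y([t,\infty))$ for $t\ge L+1$, and the claim follows.

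Finally, if $\alpha>1$ or $\bY$ is two-sided, then $g_1>0$ gives $\calS=\RR^d$, and Proposition \ref{prop:x} gives \eqref{eq:A3}. The last assertion follows from the claim with $\beta=c$.
\end{proof}

\section{Asymptotics of the transition density}\label{sec:4}

\subsection{Stable processes with $\alpha\in(1,2]$: the front}
Let $\alpha>1$. Since $Y_1$ is centered and non-degenerate, $\Lambda(\theta)>0$ for $\theta\ne0$. The function $\Lambda$ is lower semicontinuous, and $\Lambda(s\theta)=s^\alpha\Lambda(\theta)$ for $s>0$. So $\{\Lambda\le1\}$ is compact, and $\tau$ is nonnegative, continuous and positively homogeneous.

\begin{lemma}\label{lem:rho}
For each $\epsilon>0$ there is $c_\epsilon>0$ such that $\rho(y)\ge c_\epsilon e^{-\alpha\tau(y)-\epsilon|y|}$ on $\RR^d$.
\end{lemma}

\begin{proof}
We use the lower bound in Cram\'er's theorem, which needs no moment assumption \cite[Section 6.1]{DZ}: for $z\in\RR^d$ and $\eta>0$,
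\[
\liminf_{n\to\infty}\frac1n\log\PP(|Y_n/n-z|<\eta)\ge-\Lambda^*(z),\qquad\Lambda^*(z)=\sup_\theta\big(\sprod\theta z-\Lambda(\theta)\big).
\]
If $\tau(z)\le1$, then by homogeneity $\Lambda^*(z)\le\sup_{s\ge0}(\alpha s-s^\alpha)=\alpha-1$.

Let $\epsilon\in(0,1)$, $n=\lceil\tau(y)+\epsilon|y|\rceil$ and $k=\lceil\epsilon n\rceil$, and take $a,C_0$ from Lemma \ref{lem:pos}. The point $y/n$ lies in the compact set $\{z:\tau(z)\le1,\ |z|\le1/\epsilon\}$. Covering this set by finitely many balls of radius $a\epsilon/2$ centered in it, we get, for large $|y|$,
\[
\PP(|Y_n-y|\le a\epsilon n)\ge e^{-(\alpha-1+\epsilon)n}.
\]
By Lemma \ref{lem:pos}, for $v\in[k,k+1]$,
\[
g_{n+v}(y)=\EE g_v(y-Y_n)\ge e^{-C_0k-(\alpha-1+\epsilon)n}.
\]
Since $\mu(n+v)\approx e^{-n-k}$, it follows that $\rho(y)\ge C^{-1}e^{-\alpha\tau(y)-C\epsilon|y|}$ for large $|y|$, with $C$ independent of $\epsilon$. On bounded sets $\rho$ is bounded below, being continuous and positive.
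\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\beta\in(0,2)$, and let $\theta$ attain the maximum in the definition of $\tau(y)$. Then $\Lambda(\beta^{1/\alpha}\theta)\le\beta$. For $u\ge1$ and $|h|\le R$, Lemma \ref{lem:local} gives $g_u(y-h)\le C\,\PP(|Y_u-y|\le R_0+R)$. We apply the exponential Chebyshev inequality, and use \eqref{eq:down} for $u<1$, to get
\begin{equation}\label{eq:exp}
g_u(y-h)\le C(u\wedge1)^{-K}\exp\big\{\beta u-\alpha\beta^{1/\alpha}\tau(y)\big\},\qquad u>0,\ |h|\le R.
\end{equation}
Set $M_\beta=t\exp\{(\beta-1)t-\alpha\beta^{1/\alpha}\tau(y)\}$. If $m\vee c<\beta<1$, then Theorem \ref{thm:A}, \eqref{eq:exp} and \eqref{eq:omega2} give
\[
|p(t;x,y)-\rho(y)|\le C\rho(y)\calE_\beta(t,y)\le Ce^{-\alpha\beta^{1/\alpha}\tau(y)}\int_0^\infty e^{-(1-\beta)(t\vee u)}\ud u\le C_\beta M_\beta.
\]
If $\beta>1$, then \eqref{eq:rep}, \eqref{eq:exp} and \eqref{eq:weight} with $z=1$ give $p(t;x,y)\le CM_\beta$. By Lemma \ref{lem:rho}, for $|y|\le Rt$,
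\[
\frac{M_\beta}{\rho(y)}\le c_\epsilon^{-1}t\exp\big\{(\beta-1)t-\alpha(\beta^{1/\alpha}-1)\tau(y)+\epsilon Rt\big\}.
\]
Now $\alpha(\beta^{1/\alpha}-1)/(\beta-1)\to1$ as $\beta\to1$. If $\tau(y)\le(1-\delta)t$ we take $\beta$ slightly below one, and if $\tau(y)\ge(1+\delta)t$ slightly above one. In both cases, for small $\epsilon$, the exponent is at most $-2\gamma t$ with some $\gamma>0$.
\end{proof}

\subsection{Processes without a front}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Under (iii), all the asserted upper bounds follow from Theorem \ref{thm:A} and \eqref{eq:heavy}.

We turn to the lower bounds. If $\rho(y)=0$, then $g_u(y)=0$ for all $u$, so $p(t;0,y)=0$. Hence each supremum in the theorem is at least $\|p(t;x,\cdot)-\rho\|_{L^1}$, with the relevant $x$. Fix $\xi\ne0$, chosen so that $\sprod\xi x\ne0$ if $x\ne0$. Let $\zeta=\Psi(\xi)$, where $\Psi$ is the characteristic exponent of $\bY$; thus $\Re\zeta>0$. By \eqref{eq:rep}, the Fourier transform of $p(t;x,\cdot)-\rho$ at $\xi$ is
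\[
\EE\exp\big\{ic^{N_t}\sprod\xi x-\zeta A_t\big\}-f(\infty,\zeta).
\]
We expand to first order in $c^{N_t}$; the remainder is $\calO(|x|^2e^{-(1-c^2)t})$. By \eqref{eq:tilt} and \eqref{eq:f}, the transform equals
\[
\big(1+o(1)\big)\frac{\zeta f(\infty,\zeta/m)}{1-m}e^{-(1-m)t}+\big(1+o(1)\big)\,i\sprod\xi x f(\infty,\zeta/c)e^{-(1-c)t}.
\]
The function $f(\infty,\zeta)=\prod_{j\ge0}(1+m^j\zeta)^{-1}$ has no zeros. If $m\ne c$, the two terms have different orders. If $m=c$, they do not cancel, since $\Re\zeta>0$. This proves the lower bounds, so (iii) implies (ii). Clearly (ii) implies (i).

If (iii) fails, then $\alpha>1$. Moreover, either $\alpha=2$ or the L\'evy measure vanishes on $\{z:\sprod\theta z>0\}$ for some $\theta\ne0$. In both cases $\Lambda(\theta)<\infty$ for some $\theta\ne0$, see \cite[Theorem 25.17]{Sato}, and then $\tau(\theta)>0$. By Theorem \ref{thm:C}, the quotient tends to zero along $y=2t\theta/\tau(\theta)$. So (i) fails.
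\end{proof}

\begin{remark}\label{rem:iso}
Let $\bY$ be isotropic with $\alpha<2$, and let $\kappa\in(0,1)$. Then $|\nabla g_u(w)|\le Cg_u(w)/|w|$, see \cite[Lemma 5]{BJ}. Hence $|g_u(y-c^nx)-g_u(y)|\le Cc^ng_u(y)$ for $|x|\le\kappa|y|$. Also $g_u\le C(u\vee u^{-1})^K\rho$, by \eqref{eq:up} and \eqref{eq:down}. So \eqref{eq:weight} and Theorem \ref{thm:B} give, for large $t$,
\[
\sup_{y\in\RR^d}\ \sup_{|x|\le\kappa|y|}\bigg|\frac{p(t;x,y)}{\rho(y)}-1\bigg|\le C\big(e^{-(1-m)t}+e^{-(1-c)t}\big).
\]
\end{remark}

\subsection{Brownian motion}
Now $g_u$ is the Gaussian kernel and $m=c^2$. Let $r=|y|$, $\varphi=\Phi'$, and
\[
Z(u)=\frac{2u-r}{\sqrt{2u}},\qquad H(v)=\frac{2v^{(d-1)/2}}{1+v},\qquad b(r)=\tfrac12(2\pi r)^{-(d-1)/2}e^{-r}.
\]
We use the substitution familiar from the inverse Gaussian law. Since $u+r^2/(4u)=r+Z(u)^2/2$ and $Z'(u)=(1+r/(2u))/\sqrt{2u}$,
\begin{equation}\label{eq:sub}
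e^{-u}g_u(y)=b(r)\,H\Big(\frac r{2u}\Big)\varphi(Z(u))Z'(u).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $r\ge1$ and $\omega\le\widetilde\omega\le1$. Suppose that either $I=(0,s)$ and $s\le r/2$, or $I=(s,\infty)$ and $s\ge r/2$. Then
\begin{equation}\label{eq:gauss1}
\int_I\widetilde\omega(u)e^{-u}g_u(y)\ud u=b(r)H\Big(\frac r{2s}\Big)\Phi(-|Z(s)|)\big(1+\calO(r^{-1/2}+s^{-1})\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:gauss2}
\rho(y)=\frac{b(r)}{(m;m)_\infty}\big(1+\calO(r^{-1/2})\big),\qquad\sup_{u>0}e^{-u}g_u(y)\le Cr^{-1/2}\rho(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a random variable such that $Z(U)$ is standard normal, conditioned on $U\in I$. By \eqref{eq:sub}, the integral equals
\[
b(r)\,\Phi(-|Z(s)|)\,\EE\Big[\widetilde\omega(U)H\Big(\frac r{2U}\Big)\Big].
\]
The density of $D=|Z(U)-Z(s)|$ is proportional to $e^{-|Z(s)|w}\varphi(w)$, $w>0$. So $D$ is stochastically smaller than the modulus of a standard normal variable. From $Z(u)=2\sqrt r\sinh(\frac12\log(2u/r))$ we get $|\log(U/s)|\le D/\sqrt r$. Also $|vH'(v)/H(v)|\le d$. Together with \eqref{eq:omega2}, this gives
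\[
\bigg|\frac{\widetilde\omega(U)H(r/(2U))}{H(r/(2s))}-1\bigg|\le e^{dD/\sqrt r}-1+Cs^{-1}e^D.
\]
Taking expectations proves \eqref{eq:gauss1}. Adding its two cases with $s=r/2$ gives the first part of \eqref{eq:gauss2}. For the second part, $r/(2u)\le e^{|Z(u)|}$ implies
\[
e^{-u}g_u(y)=(2\pi r)^{-d/2}e^{-r}\Big(\frac r{2u}\Big)^{d/2}e^{-Z(u)^2/2}\le Cr^{-d/2}e^{-r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $v=r/(2t)$ and $z=Z(t)=\sqrt{2t}\,(1-v)$. For $r\le t$, both \eqref{eq:D1} and \eqref{eq:D2} follow from Theorem \ref{thm:C}, since $\tau(y)=r/2$.

\emph{Formula \eqref{eq:D1} for $t\le r\le2t$.} By \eqref{eq:gauss2}, both $e^{-t}g_t(y)/\rho(y)$ and the density of $\pi_y$ are $\calO(t^{-1/2})$. Since $1-G$ is integrable on $(0,\infty)$, \eqref{eq:J} and Lemma \ref{lem:gauss} give
\[
1-\frac{p(t;0,y)}{\rho(y)}=\pi_y([t,\infty))+\calO(t^{-1/2})=H(v)\Phi(-z)+\calO(t^{-1/2}).
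\]
Here $|H(v)-1|\le Czt^{-1/2}$, the product $z\Phi(-z)$ is bounded, and $\Phi(z)\ge1/2$. This proves \eqref{eq:D1} in the present range.

\emph{Formula \eqref{eq:D1} for $r\ge2t$.} We have
\[
e^{-(t-s)}g_{t-s}(y)=e^{-t}g_t(y)\,e^{-(v^2-1)s}q(s),\qquad q(s)=\Big(1-\frac st\Big)^{-d/2}\exp\Big\{-\frac{v^2s^2}{t-s}\Big\}.
\]
Writing $G=1-(1-G)$ in \eqref{eq:master}, we get
\begin{equation}\label{eq:out}
(m;m)_\infty\,p(t;0,y)=\big(1+\calO(e^{-(1-m)t})\big)\Big\{\int_0^t\omega(u)e^{-u}g_u(y)\ud u+e^{-t}g_t(y)\big((m;m)_\infty-V_t\big)\Big\},
\end{equation}
where
\[
V_t=\int_0^t(1-G(s))e^{-(v^2-1)s}\omega(t-s)q(s)\ud s .
\]
Let $V=\int_0^\infty(1-G(s))e^{-(v^2-1)s}\ud s$, which is bounded for $v\ge1$. The inequality $q(s)\le\exp\{(\frac d2s-s^2)/(t-s)\}$ shows that $q$ is uniformly bounded for $t\ge d$. Hence, for $s\le t/2$,
\[
|\omega(t-s)q(s)-1|\le Ct^{-1}(1+s+v^2s^2).
\]
Since $v^2s^2e^{-(v^2-1)s}\le s^2+s$, it follows from \eqref{eq:G} that $V_t=V+\calO(t^{-1})$, uniformly in $v\ge1$.

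For $z\le0$ we have $\varphi(z)/\Phi(z)=|z|+\calO(1)$. Moreover $|z|Z'(t)=v^2-1$. So by \eqref{eq:sub},
\[
e^{-t}g_t(y)=b(r)H(v)\Phi(z)\big(v^2-1+\calO(vt^{-1/2})\big).
\]
By this and \eqref{eq:gauss1}, the expression in braces in \eqref{eq:out} equals
\[
b(r)H(v)\Phi(z)\big(W+\calO(v^2t^{-1/2})\big),\qquad W=1+(v^2-1)\big((m;m)_\infty-V\big).
\]
For $v>1$, the definition of $G$ gives
\[
\frac1{v^2-1}-V=\int_0^\infty G(s)e^{-(v^2-1)s}\ud s=(m;m)_\infty\sum_{n=1}^\infty\frac{v^{-2n}}{(m;m)_n}.
\]
By Euler's identity $\sum_{n\ge0}w^n/(m;m)_n=1/(w;m)_\infty$, $|w|<1$, we conclude that
\[
W=(v^2-1)\frac{(m;m)_\infty}{(v^{-2};m)_\infty}=v^2\frac{(m;m)_\infty}{(mv^{-2};m)_\infty}.
\]
The last expression is also correct for $v=1$. Thus $W\approx v^2$ and $H(v)W=\Xi(v)$. In view of \eqref{eq:gauss2}, this proves \eqref{eq:D1}.

\emph{Formula \eqref{eq:D2}.} For $v\ge1$ we have $v=1+|z|/\sqrt{2t}$ and $|\Xi(v)-1|\le C(v-1)v^d$. Hence $\Phi(z)(\Xi(v)-1)=\calO(t^{-1/2})$, which settles the case $x=0$. For $r\ge t$, Proposition \ref{prop:x} and \eqref{eq:gauss2} give $|p(t;x,y)-p(t;0,y)|\le Ct^{-1/2}\rho(y)$.

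\emph{Formula \eqref{eq:D3}.} By \eqref{eq:A1}, the left-hand side is comparable to $\calE_m(t,y)$. Let $z_c=(2ct-r)/\sqrt{2t}$. Since $(z_c^2-z^2)/2=-(1-m)t+(1-c)r$,
\begin{equation}\label{eq:zz}
\Phi(-z)\le e^{-z^2/2}\le e^{-(1-m)t+(1-c)r}.
\end{equation}
Fix a large $r_0$. For $r\le r_0$ we have $g_u(y)\le Cu^{-d/2}\rho(y)$, so $\calE_m(t,y)\approx e^{-(1-m)t}$. By \eqref{eq:zz}, the right-hand side of \eqref{eq:D3} has the same order.

Let $r_0\le r\le2t$. Using $g_{u/m}(y)=c^dg_u(cy)$, we write
\[
(m;m)_\infty\,\rho(y)\calE_m(t,y)=c^{d-2}e^{-(1-m)t}\int_0^{mt}\omega(u/m)e^{-u}g_u(cy)\ud u+\int_t^\infty\omega(u)e^{-u}g_u(y)\ud u,
\]
and apply \eqref{eq:gauss1} at the points $cy$ and $y$. If $r\ge2ct$, the arguments of $H$ lie in $[c,1/c]$. The two integrals are then comparable to $b(cr)\Phi(z_c)$ and $b(r)\Phi(-z)$, respectively. If $r<2ct$, the first integral lies between the integrals over $(0,cr/2)$ and $(0,\infty)$, so it is comparable to $b(cr)\approx b(cr)\Phi(z_c)$. The second is at most $Cb(r)\Phi(-z)$, and by \eqref{eq:zz} it is dominated by the first term. Since $\rho(y)\approx b(r)$ and $b(cr)\approx e^{(1-c)r}b(r)$, we obtain \eqref{eq:D3}.
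\end{proof}

\appendix

\section{Estimates for strictly stable densities}\label{app:A}

We use the following standard facts, collected in \cite[Appendix A]{GPST}. The function $g_u(y)=u^{-d/\alpha}g_1(u^{-1/\alpha}y)$ is smooth, and
\begin{equation}\label{eq:der}
|\nabla g_u|\le Cu^{-(d+1)/\alpha},\qquad|\partial_ug_u|\le Cu^{-1-d/\alpha},\qquad\Re\Psi(\xi)\approx|\xi|^\alpha.
\end{equation}
For $\alpha<2$, the L\'evy measure $\nu$ has the polar form $\lambda({\rm d}\xi)\,r^{-1-\alpha}\ud r$, and the support of the spectral measure $\lambda$ spans $\RR^d$. If $\alpha=1$, then $\int\xi\,\lambda({\rm d}\xi)=0$, so $\bY$ is two-sided. If $\alpha>1$, then $\EE Y_1=0$.

The first lemma is an inequality of Li--Yau type; for the isotropic case see \cite{WZ}. Mixtures of log-concave laws were used by Kanter \cite{Kanter} to study the unimodality of symmetric stable vectors.

\begin{lemma}\label{lem:LY}
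We have $(\alpha-1)u\,\partial_ug_u\ge-2d\,g_u$. Hence, with $K=2d/|\alpha-1|$, the function $u^Kg_u(y)$ is nondecreasing in $u$ if $\alpha>1$, and $u^{-K}g_u(y)$ is nonincreasing if $\alpha<1$.
\end{lemma}

\begin{proof}
Let $Z_i$ be copies of $Y_1$ and let $V_i$ be uniform on $[-1,1]$, all independent. For $\epsilon\in(0,1]$ put
\[
S_n(\epsilon)=n^{-1/\alpha}\sum_{i=1}^n(1+\epsilon V_i)Z_i.
\]
Given $(V_i)$, this has the law of $\bY$ at time $n^{-1}\sum(1+\epsilon V_i)^\alpha$. So $S_n(\epsilon)$ converges in law to $Y_{h(\epsilon)}$, where
\[
h(\epsilon)=\EE(1+\epsilon V_1)^\alpha=\frac{(1+\epsilon)^{\alpha+1}-(1-\epsilon)^{\alpha+1}}{2\epsilon(\alpha+1)}.
\]
Now condition on $(Z_i)$, with $n\ge d$, so that these vectors span $\RR^d$ almost surely. Then $S_n(\epsilon)=w+\epsilon W$, where $w$ is fixed and $W$ is a linear image of the uniform law on a cube. By Pr\'ekopa's theorem \cite{Prekopa}, $W$ has an even log-concave density $F$, which is therefore nonincreasing along rays. For bounded continuous $\psi\ge0$, the quantity
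\[
\epsilon^d\,\EE\psi(w+\epsilon W)=\int\psi(y)F\big((y-w)/\epsilon\big)\ud y
\]
is thus nondecreasing in $\epsilon$. Averaging over $(Z_i)$ and letting $n\to\infty$, we see that $\epsilon^dg_{h(\epsilon)}(y)$ is nondecreasing on $(0,1]$. Since $h'(1)/h(1)=(\alpha-1)/2$, the left derivative at $\epsilon=1$ gives the inequality for $u=h(1)$. Scaling extends it to all $u$.
\end{proof}

The next proof uses the elimination step from Carath\'eodory's theorem. Polynomial lower bounds such as \eqref{eq:poly} appear in \cite{Watanabe}.

\begin{lemma}\label{lem:two}
If $\bY$ is two-sided, then $g_1>0$ everywhere, and there are $C,K$ such that $g_u\le C(u/v\vee v/u)^Kg_v$ for all $u,v>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the law of $L\xi$, where $\xi$ has the normalized law $\lambda$, and $L$ is independent with density $F(r)=\frac\alpha{1+\alpha}(1\wedge r^{-1-\alpha})$ on $(0,\infty)$. We first show that
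\begin{equation}\label{eq:cara}
\sigma^{*(d+1)}\le(d+1)2^{d(1+\alpha)}\sigma^{*d}.
\end{equation}
Fix $\xi_0,\dots,\xi_d$ and $w\ne0$ with $\sum w_j\xi_j=0$. Up to a null set, $(0,\infty)^{d+1}$ is the union of the sets $D_i$, $w_i\ne0$, on which $r_j/|w_j|$ has a strict minimum at $j=i$. On $D_i$ put $r_j'=r_j-r_iw_j/w_i$ for $j\ne i$. Then $\sum_jr_j\xi_j=\sum_{j\ne i}r_j'\xi_j$ and $0<r_j'<2r_j$, so $F(r_j)\le2^{1+\alpha}F(r_j')$. For fixed $r_i$ the substitution is a translation. Integrating out $r_i$, we get for $\psi\ge0$,
\[
\int_{D_i}\psi\Big(\sum_jr_j\xi_j\Big)\prod_jF(r_j)\ud r\le2^{d(1+\alpha)}\int_{(0,\infty)^d}\psi\Big(\sum_{j\ne i}r_j'\xi_j\Big)\prod_{j\ne i}F(r_j')\ud r'.
\]
Summing over $i$ and averaging over the directions gives \eqref{eq:cara}.

Write $\nu=\nu_0+\ell\sigma$, where $\ell>0$ and $\nu_0\ge0$ is carried by the unit ball. Accordingly,
\[
g_u=q_u*\Pi_u,\qquad\Pi_u=e^{-\ell u}\sum_{n\ge0}\frac{(\ell u)^n}{n!}\sigma^{*n}.
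\]
By \eqref{eq:cara}, $\Pi_u\approx\sum_{n\le d}\sigma^{*n}$ for $u\in[1,4]$. The exponent $\Psi_0$ corresponding to $q_u$ is smooth with polynomially bounded derivatives, and $\Re\Psi_0\ge\Re\Psi-2\ell$. So the densities $q_u$, $u\in[1,2]$, form a bounded subset of the Schwartz space.

As $\bY$ is two-sided, there are $\eta_1,\dots,\eta_n$ in the support of $\lambda$ whose convex hull contains a ball $B_{3a}(0)$. If $|\xi_i-\eta_i|<a$ for all $i$, the convex hull of the $\xi_i$ contains $B_{2a}(0)$. Then each $z\in\RR^d$ equals $\sum r_i\xi_i$ with $0\le r_i\le|z|/a$. Letting the $i$th length vary over $(r_i,r_i+\epsilon/n)$, we find that $\sigma^{*n}(B_\epsilon(z))\ge c_\epsilon(1+|z|)^{-n(1+\alpha)}$. Since $q_1$ is bounded below on some ball,
\begin{equation}\label{eq:poly}
g_1(y)\ge C^{-1}(1+|y|)^{-n(1+\alpha)}.
\end{equation}
Hence $q_u\le Cg_v$ for $u,v\in[1,2]$, and
\[
g_u\le Cg_v*\Pi_u=Cq_v*\Pi_{u+v}\le Cq_v*\Pi_v=Cg_v.
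\]
Scaling and iteration complete the proof.
\end{proof}

Positivity for $\alpha>1$ is classical \cite{Taylor}. We need it in the following form.

\begin{lemma}\label{lem:pos}
If $\alpha>1$, there are $a,C_0>0$ such that $g_v(w)\ge e^{-C_0k}$ for $k\in\NN$, $v\in[k,k+1]$ and $|w|\le ak$. In particular, $g_1>0$ everywhere.
\end{lemma}

\begin{proof}
Since $\EE Y_1=0$, the origin lies in the convex hull of the open set $\{g_1>0\}$. Perturbing the points to make the weights rational, we get $0=x_1+\dots+x_n$ with $g_1(x_i)>0$. Thus $g_n(0)>0$. By scaling and continuity, there are $a,a'>0$ with $g_s\ge a'$ on $B_{3a}(0)$ for $s\in[1,2]$. Split $v$ into $k$ equal steps, and restrict the $j$th intermediate point to $B_a(jw/k)$. This gives $g_v(w)\ge(a')^k|B_a(0)|^{k-1}$. By scaling, $g_1$ is positive on the ball of radius $ak^{1-1/\alpha}$, for every $k$.
\end{proof}

\begin{lemma}\label{lem:local}
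There are $C,R_0>0$ such that $g_1(y)+|\nabla g_1(y)|\le C\,\PP(|Y_1-y|\le R_0)$ for all $y\in\RR^d$.
\end{lemma}

\begin{proof}
If $\alpha=2$ and $w=\nabla\log g_1(y)$, then $g_1(y+h)\ge C^{-1}g_1(y)e^{\sprod wh}$ for $|h|\le1$. The integral of $e^{\sprod wh}$ over the unit ball is at least $C^{-1}(1+|w|)$, and the claim follows.

Let $\alpha<2$. Choose disjoint sets $\Gamma_1,\dots,\Gamma_d$ of positive $\lambda$-measure such that $|\det(\xi_1,\dots,\xi_d)|$ is bounded below for $\xi_j\in\Gamma_j$. For $k\ge1$ let $\sigma_{jk}$ be the law of $2^{-k}L\xi$. Here $L$ has a fixed smooth density supported in $(1,2)$, and $\xi$ is independent, with law proportional to $\lambda|_{\Gamma_j}$. For small $a>0$ we have $\sum_{j,k}a2^{k\alpha}\sigma_{jk}\le\nu$. So $Y_1$ is the sum of an independent remainder and a series of independent centered compound Poisson variables. The one with index $(j,k)$ has $N_{jk}$ jumps of law $\sigma_{jk}$, where $\EE N_{jk}=a2^{k\alpha}$.

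Let $J$ be the least $k$ such that $N_{jk}\ge1$ for all $j$. Then $\PP(J>k)\le d\exp\{-a2^{k\alpha}\}$. Condition on everything except the lengths of the first jumps with indices $(1,J),\dots,(d,J)$. The conditional density of $Y_1$ is smooth, and it is bounded by $C2^{(d+1)J}$ together with its gradient. Its support contains $Y_1$ and has diameter at most $d$. Hence
\begin{equation}\label{eq:loc}
g_1(y)+|\nabla g_1(y)|\le C\,\EE\big[2^{(d+1)J};\,|Y_1-y|\le d\big].
\end{equation}
Fix an integer $n>(d+1)/\alpha$. Adding $n$ jumps with index $(j,k)$ moves $Y_1$ by at most $n$. Comparing the probabilities of $N_{jk}=0$ and $N_{jk}=n$, we get
\[
\PP(J>k,\ |Y_1-y|\le d)\le\sum_{j=1}^d\PP(N_{jk}=0,\ |Y_1-y|\le d)\le\frac{d\,n!}{(a2^{k\alpha})^n}\,\PP(|Y_1-y|\le d+n).
\]
Summing over $k$ in \eqref{eq:loc} proves the lemma with $R_0=d+n$.
\end{proof}

\section{Further comments}\label{app:B}

\subsection{One-sided processes started away from the origin}
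If $\alpha<1$ and $\bY$ is not two-sided, our relative estimates cover only $x=0$. Some restriction on $x$ is necessary. For a subordinator and $x<0$ we have $p(t;x,0)\ge e^{-t}g_t(-x)>0=\rho(0)$, so the quotient is unbounded as $y\downarrow0$. We do not know whether the convergence is uniform in $y$ for $x\in\calS$.

The absolute error can be bounded for every $\bY$ and $x$. Given $(N_s:s\le t)$, the mean of $A_\infty-A_t$ is $m^{N_t}/(1-m)$. So \eqref{eq:rep}, \eqref{eq:der} and \eqref{eq:weight} give, for $t\ge1$,
\[
\sup_{y\in\RR^d}|p(t;x,y)-\rho(y)|\le C\,\EE\Big[m^{N_t}A_t^{-1-d/\alpha}+|x|c^{N_t}A_t^{-(d+1)/\alpha}\Big]\le C\big(e^{-(1-m)t}+|x|e^{-(1-c)t}\big).
\]

\subsection{Range of uniformity}
Theorem \ref{thm:C} describes the front explicitly only for $|y|=\calO(t)$. The criterion \eqref{eq:A2} holds without this restriction. Our constants depend on $c$, so the limits in \cite{GPST} that are uniform in $c$ are not contained in our results.

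\end{document}
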